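\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mob}{\operatorname{Mob}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Optimal Poisson approximation of free point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
Ben Arous and Kargin showed that the point process of free extreme values converges weakly to a free Poisson random measure. We show that the process can be made equal to a free Poisson random measure on a corner of trace $1-O(1/n)$, for all test functions at once, and we find the largest such trace for every $n$. For variables with different distributions we prove a uniform bound of optimal order in the Kolmogorov distance, with the asymptotically best constant for scalar test functions. We also find the exact order of the error for free order statistics, which answers a question of Gaxiola and Jaramillo.
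\end{quotation}

\section{Introduction}

The classical Poisson approximation of rare events is much more precise than a limit theorem. Suppose that each of $n$ i.i.d. variables falls in a set $D$ with probability $p$. The sample points in $D$ can then be coupled with a Poisson process so that the two coincide outside an event of probability at most $p$. The smallest possible probability is the total variation distance between the binomial and Poisson laws (\cite{prokhorov53}, \cite{reiss93}). If the probabilities $p_i$ of falling in $D$ are different, every linear statistic is within $C\max_i p_i$ of its compound Poisson approximation in the Kolmogorov distance (\cite{zaitsev83}), and the exact order of the error is known for the number of points (\cite{barbour_hall84}). Our aim is to obtain results of the same precision in free probability.

Let $X_1,\ldots,X_n$ be free self-adjoint variables, affiliated with a tracial $W^*$-probability space $(\mathcal A,\tau)$. Their \emph{free point process}, introduced by Ben Arous and Kargin \cite{benarous_kargin}, is the map
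\begin{equation*}
M_n(f)=\sum_{i=1}^n f(X_i)
\end{equation*}
on bounded Borel functions. We write $M(f)$ for the integral of $f$ with respect to a free Poisson random measure $M$ (\cite{bnt05}). The main theorem of \cite{benarous_kargin} says that the normalized process converges weakly to such a measure exactly when the common law of the $X_i$ is in a max-domain of attraction. By \cite{benarous_voiculescu06}, these domains are the same in the classical and free theories. The theorem treats one test function at a time and gives no rate.

Related limit theorems appear in \cite{chistyakov_gotze08} and \cite{bdkl}, and the convergence of densities in the free Poisson limit is proved in \cite{kargin11}. Rates are known for the free maximum (\cite{ueda21}) and, with constants depending on the law, for the infinitely divisible approximation of free convolution powers (\cite{chistyakov_gotze20}). The closest quantitative result that we know of is due to Gaxiola and Jaramillo \cite{gaxiola_jaramillo}. They bound the Wasserstein distance between a sum of free projections of traces $p_i$ and the free Poisson law by $3\sum p_i^{3/2}$, and ask whether the exponent can be raised to $2$. For extreme values their bound is of order $n^{-1/2}$, for an indicator test function.

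One difficulty is special to the free case. A projection of trace $p$ is at Kolmogorov distance of order $p$, rather than $p^2$, from the free Poisson law with the same mean. Replacing the summands one by one and adding the errors therefore gives a bound that does not tend to zero.

In our results a projection $Q$ takes the place of the event on which two processes coincide. Let $G$ be a Gumbel, Fr\'echet or Weibull distribution function, let $I=\{x:0<G(x)<1\}$, and let $\Lambda$ be the measure on $I$ with $\Lambda((x,\infty))=-\log G(x)$. Let the $X_i$ have law $\mu$, with distribution function $F$. Fix $a_n>0$ and $b_n$, and let $\mu_n$ be the law of $(X_i-b_n)/a_n$. The monotone map which carries $\Lambda$ to $n\mu_n$, sending the excess mass to $-\infty$, is
\begin{equation*}
T_n(x)=\inf\{y:\ n\mu_n((y,\infty))\le-\log G(x)\},\qquad x\in I.
\end{equation*}

\begin{theorem}
\label{theorem_extremes}Let $M_n$ be the free point process of the variables $(X_i-b_n)/a_n$, $i\le n$, and let $M$ be a free Poisson random measure with intensity $\Lambda$. The following are equivalent:\newline
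(i) $F^n(a_nx+b_n)\to G(x)$ for all $x$;\newline
(ii) $M_n(f)\to M(f)$ in distribution for every bounded continuous real $f$ that vanishes on $(-\infty,t]$ for some $t\in I$;\newline
(iii) $T_n(x)\to x$ on $I$, and for each $t\in I$ and each $n$ one can realize $X_1,\ldots,X_n$, $M$ and a projection $Q_n$ in one space so that
\begin{equation}
Q_nM_n(f)Q_n=Q_nM(f\circ T_n)Q_n  \label{extreme_coupling}
\end{equation}
for all bounded Borel $f$ vanishing on $[-\infty,t]$, and
\begin{equation*}
\tau(1-Q_n)\sim\frac{-\log G(t)}{2\pi n}\qquad(n\to\infty).
\end{equation*}
The constant $1/(2\pi)$ in (iii) cannot be decreased.
\end{theorem}

The maps $T_n$ are needed if all Borel functions are admitted. For example, let $\mu$ be the law of the integer part of a Pareto variable. All the $\mu_n$ live on one countable set $N$, and $f=1_{[1,2]\setminus N}$ gives $M_n(f)=0\ne M(f)$. For the same reason Theorem 1 of \cite{benarous_kargin}, stated there for Borel functions, should be read with test functions such as those in (ii).

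Theorem \ref{theorem_extremes} will follow from an exact result for finite $n$. We write $d_K$, $d_{TV}$ and $W_1$ for the Kolmogorov, total variation and Wasserstein distances, and apply them to operators through their spectral laws. Both $M_n$ and $M$ act on matrix-valued functions entry by entry.

\begin{definition}
Let $D\subseteq\mathbb R$ be a Borel set. The \emph{uniform distance} between $M_n$ and $M$ on $D$ is
\begin{equation*}
\mathbf d(M_n,M)=\sup d_K\big(A\otimes1+M_n(f),\ A\otimes1+M(f)\big).
\end{equation*}
The supremum is over all $d\ge1$, all Hermitian $d\times d$ matrices $A$, and all bounded Borel functions $f$ with Hermitian $d\times d$ values that vanish outside $D$. The supremum restricted to $d=1$ is denoted $\mathbf d_1(M_n,M)$.
\end{definition}

Matrix test functions make $\mathbf d$ sensitive to joint distributions. It controls the law of every self-adjoint polynomial in $M_n(f_1),\ldots,M_n(f_k)$ (Lemma \ref{lemma_polynomials}). Let $\pi_\lambda$ be the free Poisson law with parameter $\lambda$, and put
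\begin{equation*}
\beta_{n,p}=\big((1-p)\delta_0+p\delta_1\big)^{\boxplus n},\qquad \delta(n,p)=d_K(\beta_{n,p},\pi_{np}).
\end{equation*}

\begin{theorem}
\label{theorem_coupling}Let $\mu$ be a probability measure on $\mathbb R$, let $D$ be a Borel set with $p=\mu(D)>0$, and let $n\ge1$. One can realize in one space free variables $X_1,\ldots,X_n$ with law $\mu$, a free Poisson random measure $M$ with intensity $n\mu|_D$, and a projection $Q$ with $\tau(1-Q)=\delta(n,p)$, so that
\begin{equation}
QM_n(f)Q=QM(f)Q  \label{coupling}
\end{equation}
for all bounded Borel $f$ vanishing outside $D$. No realization satisfying (\ref{coupling}) has a smaller $\tau(1-Q)$, and
\begin{equation*}
\mathbf d(M_n,M)=\mathbf d_1(M_n,M)=\delta(n,p).
\end{equation*}
Moreover, with an absolute implied constant,
\begin{equation}
\frac p8\le\delta(n,p)\le p,\qquad \delta(n,p)=\frac p{2\pi}\Big(1+O\Big(p+\frac1n\Big)\Big).  \label{delta_bounds}
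\end{equation}
\end{theorem}

If the $X_i$ have different laws, a coupling of this quality need not exist. In Example \ref{example_no_coupling} all the probabilities $\mu_i(D)$ equal $1/n$, and yet (\ref{coupling}) forces $\tau(1-Q)\ge cn^{-1/2}$. The bound on the uniform distance nevertheless survives. This is a free, matrix-valued counterpart of Zaitsev's theorem.

\begin{theorem}
\label{theorem_general}Let $X_1,\ldots,X_n$ be free, with arbitrary laws $\mu_i$. Let $D$ be a Borel set, let $p=\max_i\mu_i(D)$, and let $M$ be a free Poisson random measure with intensity $\sum_i\mu_i|_D$. If $p<1$, then
\begin{equation}
\mathbf d(M_n,M)\le\frac{p}{1-p}\Big(1+\frac23\sqrt p\Big).  \label{matrix_bound}
\end{equation}
In particular, $\mathbf d(M_n,M)\le\frac52p$ in all cases. Furthermore, for an absolute constant $C$,
\begin{equation}
\mathbf d_1(M_n,M)\le\frac p2+Cp^{3/2},  \label{scalar_bound}
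\end{equation}
and the factor $1/2$ is best possible.
\end{theorem}

For matrix test functions the best constant as $p\to0$ thus lies between $1/2$ and $1$. We have not determined it.

Finally, we turn to order statistics. In \cite{benarous_kargin} the distribution function of the $k$-th free order statistic, for real $k\ge0$, is defined as
\begin{equation*}
F^{free}_{n,k}(t)=\tau\big[1_{[0,k]}\big(M_n(1_{(t,\infty)})\big)\big].
\end{equation*}
It equals $\beta([0,k])$, where $\beta$ is the law of a sum of free projections of traces $p_i=\mu_i((t,\infty))$. The next theorem therefore gives the exact order of $\sup_k|F^{free}_{n,k}(t)-\pi_\lambda([0,k])|$ for every family of laws. It is a free counterpart of the theorem of Barbour and Hall.

\begin{theorem}
\label{theorem_counts}Let $\beta$ be the law of a sum of free projections of traces $p_1,\ldots,p_n$, and let $\lambda=\sum p_i>0$. Then
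\begin{equation*}
d_K(\beta,\pi_\lambda)\asymp d_{TV}(\beta,\pi_\lambda)\asymp\frac1\lambda\sum_ip_i^2,\qquad W_1(\beta,\pi_\lambda)\asymp\frac1{\sqrt\lambda}\sum_ip_i^2,
\end{equation*}
where $\asymp$ means that the ratio lies between two positive absolute constants.
\end{theorem}

This answers the question of \cite{gaxiola_jaramillo}. A bound $W_1\le C\sum p_i^2$ holds when $\lambda$ is bounded away from zero, and it fails whenever $\lambda\to0$.

Section \ref{section_preliminaries} collects the tools that we use. Section \ref{section_proof_1} derives Theorem 1 from Theorem 2, and Section \ref{section_proof_2} constructs the coupling of Theorem 2. Theorem 3 is proved in Section \ref{section_proof_3} by a different, analytic method, and Theorem 4 in Section \ref{section_proof_4}.

\section{Preliminaries\label{section_preliminaries}}

\subsection{Couplings and the Kolmogorov distance}

All traces are finite, faithful and normal. Two families of bounded self-adjoint operators with the same joint moments generate isomorphic tracial von Neumann algebras. Two tracial von Neumann algebras with a common subalgebra embed in their amalgamated free product, where the two copies of the subalgebra are identified. We call this \emph{gluing} along the subalgebra.

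The first lemma is a form of the standard rank inequality (compare \cite{acsy}).

\begin{lemma}
\label{lemma_corner}If $S,S'$ are bounded and self-adjoint, $Q$ is a projection, and $QSQ=QS'Q$, then $d_K(S,S')\le\tau(1-Q)$.
\end{lemma}

\textbf{Proof:} A unit vector $v$ in the ranges of $Q$, $1_{(x,\infty)}(S)$ and $1_{(-\infty,x]}(S')$ would satisfy $x<\langle Sv,v\rangle=\langle S'v,v\rangle\le x$. These three projections thus have zero intersection, so their traces add up to at most $2$. The same holds with $S$ and $S'$ exchanged. QED.

\begin{lemma}
\label{lemma_polynomials}For each self-adjoint non-commutative polynomial $P$ there is a constant $C_P$ such that, for all bounded real Borel $f_1,\ldots,f_k$ vanishing outside $D$,
\begin{equation*}
d_K\big(P(M_n(f_1),\ldots,M_n(f_k)),\,P(M(f_1),\ldots,M(f_k))\big)\le C_P\,\mathbf d(M_n,M).
\end{equation*}
\end{lemma}

\textbf{Proof:} By Anderson's self-adjoint linearization (see \cite{bms}), there is a Hermitian $d\times d$ matrix $\left(\begin{smallmatrix}0&u\\u^*&K\end{smallmatrix}\right)$ of polynomials of degree at most one such that $K$ has a polynomial inverse and $P=-uK^{-1}u^*$. After subtracting $x\in\mathbb R$ from the top left entry, this matrix is congruent to $(P-x)\oplus K$. Congruence preserves the trace of the positive spectral projection. For $K$ this trace does not depend on the substituted operators, since $K$ stays invertible while they are scaled to zero. Hence $C_P=d$ works. QED.

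\subsection{Free Poisson and free binomial laws}

For $\lambda>0$, $r\ge0$ and $x>0$ put
\begin{equation*}
\Delta(x)=4x-(x+1-\lambda)^2,\qquad g_r(x)=\frac{\sqrt{(\Delta(x)-4rx)_+}}{2\pi x}.
\end{equation*}
The law $\pi_\lambda$ has density $g_0$ and an atom $(1-\lambda)_+$ at $0$. For $\lambda=np$, the law $\beta_{n,p}$ has density $g_p(x)/(1-x/n)$ on $(0,n)$, an atom $(1-\lambda)_+$ at $0$, and an atom $(1+\lambda-n)_+$ at $n$ (\cite{saitoh_yoshida}).

For $r<\min(1,\lambda)$ we have
\begin{equation*}
\Delta(x)-4rx=R_r^2-(x-1-\lambda+2r)^2,\qquad R_r=2\sqrt{(1-r)(\lambda-r)}.
\end{equation*}
Let $\phi_r(x)\in[0,\pi]$ be the angle whose cosine is $(x-1-\lambda+2r)/R_r$, truncated to $[-1,1]$. Since $-\partial_rg_r=\pi^{-1}(\Delta-4rx)^{-1/2}$ is an arcsine density,
\begin{equation}
\int_x^\infty(g_0-g_r)\,dy=\frac1\pi\int_0^r\phi_s(x)\,ds,\qquad\int_0^\infty(g_0-g_r)\,dy=r.  \label{arcsine}
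\end{equation}

A free Poisson random measure with finite intensity $\Lambda$ is characterized by its free cumulants,
\begin{equation}
\kappa_k\big(M(f_1),\ldots,M(f_k)\big)=\int f_1\cdots f_k\,d\Lambda.  \label{Poisson_cumulants}
\end{equation}
For simple functions this restates the definition in \cite{bnt05}, and it extends to bounded functions by uniform approximation. Hence a sum of freely independent free Poisson random measures is again one, and the intensities add.

\subsection{Subordination}

Let $\mathbb M_d$ be the algebra of $d\times d$ matrices, with normalized trace $\tr$, and let $\mathbb H=\{b\in\mathbb M_d:\Im b>0\}$. For a self-adjoint $S\in\mathbb M_d\otimes\mathcal A$ and $b\in\mathbb H$ put
\begin{equation*}
\cG_S(b)=(\mathrm{id}\otimes\tau)\big[(b-S)^{-1}\big],\quad \cF_S(b)=\cG_S(b)^{-1},\quad L_S(b)=(\tr\otimes\tau)\log(b-S).
\end{equation*}
Logarithms and arguments are always principal. We use the following facts (\cite{bms}; \cite{mingo_speicher}, Chapters 9 and 10).

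First, $\Im\cF_S(b)\ge\Im b$. Second, let $S=\sum_iS_i$, where $S_i\in\mathbb M_d\otimes\mathcal A_i$ are self-adjoint and the algebras $\mathcal A_i$ are free. Then there are analytic maps $\omega_i:\mathbb H\to\mathbb H$ with $\Im\omega_i(b)\ge\Im b$ and
\begin{equation}
\cF_{S_i}(\omega_i(b))=\cF_S(b),\qquad\sum_i\big(\cF_S(b)-\omega_i(b)\big)=\cF_S(b)-b.  \label{subordination}
\end{equation}
Third, by (\ref{Poisson_cumulants}) the matrix-valued $R$-transform of $M(f)$ is $g\mapsto\int f(1-gf)^{-1}d\Lambda$. By analytic continuation, $\Phi=\cF_{M(f)}(b)$ therefore satisfies, on all of $\mathbb H$,
\begin{equation}
b=\Phi+\int f(\Phi-f)^{-1}\Phi\,d\Lambda.  \label{Poisson_equation}
\end{equation}

We will measure the share of each summand by the quantity
\begin{equation*}
\theta_S(b)=1-\tr\big[(\Im\cF_S(b))^{-1}\Im b\big]\in[0,1).
\end{equation*}

\begin{lemma}
\label{lemma_theta}(a) In the setting of (\ref{subordination}), $\sum_i\theta_{S_i}(\omega_i(b))\le1$.\newline
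(b) If $\cG_S=c\,\cG_{S'}+(1-c)\cG_{S''}$ with $0\le c\le1$, then $\theta_S\ge c\,\theta_{S'}$.
\end{lemma}

\textbf{Proof:} Take imaginary parts in the second identity of (\ref{subordination}), multiply by $(\Im\cF_S(b))^{-1}$, and take the trace. This shows that the sum in (a) equals $\theta_S(b)$. For (b), note that $(\Im\cF)^{-1}=\cG^*(-\Im\cG)^{-1}\cG$. The quadratic form of this matrix at a vector $v$ is $\sup_u[2\Re\langle\cG v,u\rangle+\langle(\Im\cG)u,u\rangle]$, which is convex in $\cG$. So $\theta$ is concave in $\cG$, and (b) follows from $\theta_{S''}\ge0$. QED.

\section{Proof of Theorem 1\label{section_proof_1}}

Taking logarithms shows that (i) is equivalent to
\begin{equation}
n\mu_n((x,\infty))\to-\log G(x)\qquad\text{for all }x\in I.  \label{tails}
\end{equation}
The function $-\log G$ is a decreasing homeomorphism of $I$ onto $(0,\infty)$. Also, $T_n(x)>y$ if and only if $n\mu_n((y,\infty))>-\log G(x)$. Hence $\Lambda\{T_n>y\}=n\mu_n((y,\infty))$ for all real $y$, and (\ref{tails}) implies $T_n(x)\to x$.

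Assume (i), and fix $t\in I$. The map $f\mapsto M(f\circ T_n)$ is a free Poisson random measure on $D=(t,\infty)$ with intensity $n\mu_n|_D$. Glue the algebra of $M$ to the algebra given by Theorem \ref{theorem_coupling} along this measure. We obtain (\ref{extreme_coupling}) with $\tau(1-Q_n)=\delta(n,\mu_n(D))$, and no smaller value is possible. (If $\mu_n(D)=0$, take $Q_n=1$.) Now (iii) and the optimality of its constant follow from (\ref{delta_bounds}) and (\ref{tails}).

Assume (iii), and take $f$ as in (ii). By Lemma \ref{lemma_corner}, $d_K(M_n(f),M(f\circ T_n))\to0$. Since $M$ is positive,
\begin{equation*}
\tau|M(f\circ T_n)-M(f)|\le\int|f\circ T_n-f|\,d\Lambda.
\end{equation*}
Fix $t'<t$ in $I$. For large $n$ the integrand vanishes to the left of $t'$, so the integral tends to zero by dominated convergence. This proves (ii).

Assume (ii), and take $0\le f\le1$. The variable $M_n(f)$ has mean $m_n=n\int f\,d\mu_n$ and variance at most $m_n$. Tightness and Chebyshev's inequality show that $m_n$ is bounded. The second moments are then bounded, so $m_n\to\int f\,d\Lambda$. Since $\Lambda$ has no atoms, approximating $1_{(x,\infty)}$ from both sides gives (\ref{tails}). QED.

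\section{Proof of Theorem 2\label{section_proof_2}}

Put $\lambda=np$, $\nu=p^{-1}\mu|_D$, $\beta=\beta_{n,p}$ and $\delta=\delta(n,p)$. In the classical proof one separates the number of points from their positions. We make a similar separation, and then couple the parts that correspond to the number of points.

\subsection{A common representation}

The Poisson case of the next lemma goes back to Nica and Speicher \cite{nica_speicher96}. For a single positive function, the binomial case is close to an identity of Belinschi and Nica \cite{belinschi_nica} between $\boxplus$-powers and $\boxtimes$.

\begin{lemma}
\label{lemma_representation}Let $(\mathcal N,\Tr)$ contain projections $e,c$ with $\Tr e=1$ and $\Tr c=\lambda$, and let $v\in e\mathcal Nc$. Let $Y$ be a variable with law $\nu$ in $(c\mathcal Nc,\lambda^{-1}\Tr)$, free from $v^*v$. If $vv^*$ has law $\beta$ in $(e\mathcal Ne,\Tr)$, then the family $vf(Y)v^*$ has the same joint moments as the family $M_n(f)$. If $vv^*$ has law $\pi_\lambda$, it has the same joint moments as the family $M(f)$.
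\end{lemma}

\textbf{Proof:} Fix $f_1,\ldots,f_k$. For a non-crossing partition $\sigma\in NC(k)$ put $\nu_\sigma=\prod_{V\in\sigma}\int\prod_{j\in V}f_j\,d\nu$, and let $K\sigma$ be its Kreweras complement. Recall that $K$ is an order-reversing bijection and that $|\sigma|+|K\sigma|=k+1$. We claim that the joint moments of each of the three families have the form
\begin{equation}
\lambda\sum_{\sigma\in NC(k)}\nu_\sigma\prod_{V\in K\sigma}r_{|V|}  \label{moment_form}
\end{equation}
for some sequence $(r_j)$ independent of the test functions.

For $vf(Y)v^*$ this follows from traciality and the formula for alternating moments of free variables (\cite{nica_speicher06}, Theorem 14.4), with $r_j=\kappa_j(v^*v)$. For $M$, the moment is $\sum_\sigma\lambda^{|\sigma|}\nu_\sigma$ by (\ref{Poisson_cumulants}), and we take $r_j=\lambda^{j-1}$. For $M_n$, additivity of cumulants and M\"obius inversion show that the coefficient of $\nu_\sigma$ is
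\begin{equation*}
p^{|\sigma|}\sum_{\rho\ge\sigma}n^{|\rho|}\Mob(\sigma,\rho)=\lambda^{k+1}p^{-|K\sigma|}\sum_{\rho'\le K\sigma}n^{-|\rho'|}\Mob(\rho',K\sigma).
\end{equation*}
The last sum factors over the blocks of $K\sigma$. This gives (\ref{moment_form}) with
\begin{equation*}
r_j=\frac{\lambda^j}p\sum_{\rho\in NC(j)}n^{-|\rho|}\Mob(\rho,1_j).
\end{equation*}

When all $f_j=1_D$, expression (\ref{moment_form}) is $\lambda r_k$ plus a polynomial in $r_1,\ldots,r_{k-1}$. So the sequence $(r_j)$ is determined by the law of the variable attached to $1_D$. These laws are that of $vv^*$, $\pi_\lambda$ and $\beta$, respectively. QED.

\subsection{Construction of the coupling}

\begin{lemma}
\label{lemma_common_corner}There is a tracial von Neumann algebra $(\mathcal N_0,\Tr)$ with projections $e$, $c=1-e$ and $Q\le e$, of traces $1$, $\lambda$ and $1-\delta$, and with elements $v,w\in e\mathcal N_0c$, such that $Qv=Qw$ and the laws of $vv^*$ and $ww^*$ in $e\mathcal N_0e$ are $\beta$ and $\pi_\lambda$.
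\end{lemma}

\textbf{Proof:} We first construct matrices. Fix $N$, and put $k=\lceil\delta N\rceil$ and $N'=\lceil\lambda N\rceil$. For $1\le j\le N$ let
\begin{equation*}
\alpha_j=\min\{x\ge0:\beta((x,\infty))\le j/N\},
\end{equation*}
and define $\alpha'_j$ in the same way from $\pi_\lambda$. Both vanish for $j\ge N'$. By the definition of $\delta$, we have $\alpha_{j+k}\le\alpha'_j$ and $\alpha'_{j+k}\le\alpha_j$. Thus $\alpha''_j=\min(\alpha_j,\alpha'_j)$ satisfies
\begin{equation*}
\alpha_j\ge\alpha''_j\ge\alpha_{j+k},\qquad\alpha'_j\ge\alpha''_j\ge\alpha'_{j+k}\qquad(j\le N-k).
\end{equation*}
By the theorem of Fan and Pall \cite{fan_pall}, such interlacing inequalities are sufficient for the existence of a Hermitian $N\times N$ matrix with given spectrum and given principal submatrix of size $N-k$. So there are matrices $B,B'\ge0$ with eigenvalues $(\alpha_j)$ and $(\alpha'_j)$ and the same upper left corner $\mathrm{diag}(\alpha''_1,\ldots,\alpha''_{N-k})$.

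Let $Q$ be the projection onto the first $N-k$ coordinates. Write $B=vv^*$ and $B'=ww^*$, with $v,w$ of size $N\times N'$. Since $(Qv)(Qv)^*=(Qw)(Qw)^*$, we can multiply $w$ on the right by a unitary so that $Qv=Qw$.

Regard $v,w$ as off-diagonal blocks in $\mathbb M_{N+N'}$, equipped with $1/N$ times the usual trace. Their norms are bounded uniformly in $N$. The tracial ultraproduct as $N\to\infty$ has the required properties. QED.

Glue $\mathcal N_0$ to $e\mathcal N_0e\oplus\big(c\mathcal N_0c*L^\infty(\nu)\big)$ along $e\mathcal N_0e\oplus c\mathcal N_0c$. The resulting algebra $\mathcal N$ has, in its corner $c\mathcal Nc$, a variable $Y$ with law $\nu$ which is free from $c\mathcal N_0c$. By Lemma \ref{lemma_representation}, the families $vf(Y)v^*$ and $wf(Y)w^*$ in $e\mathcal Ne$ are copies of $M_n$ and $M$. Since $Qv=Qw$,
\begin{equation*}
Q\,vf(Y)v^*Q=Q\,wf(Y)w^*Q\qquad\text{for all }f.
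\end{equation*}
Gluing $e\mathcal Ne$ to the algebra of $X_1,\ldots,X_n$ along the first family gives (\ref{coupling}).

Lemma \ref{lemma_corner}, applied to $1\otimes Q$, shows that $\mathbf d(M_n,M)\le\tau(1-Q)$ for every realization satisfying (\ref{coupling}). The choice $f=1_D$ gives $\mathbf d_1(M_n,M)\ge\delta$. Hence our coupling is optimal and $\mathbf d=\mathbf d_1=\delta$.

\subsection{The size of the exceptional projection}

It remains to prove (\ref{delta_bounds}). The formulas of Section \ref{section_preliminaries} give $(1-x/n)\beta(dx)\le\pi_\lambda(dx)$. Therefore
\begin{equation*}
\delta\le d_{TV}(\beta,\pi_\lambda)\le\int\frac xn\,\beta(dx)=p.
\end{equation*}

Put $U(x)=\beta((x,\infty))-\pi_\lambda((x,\infty))$. By the same formulas, $U$ vanishes unless $|x-1-\lambda|\le2\sqrt\lambda$. The two laws have the same mean, and their variances differ by $\lambda p$. Hence
\begin{equation*}
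\lambda p=\Big|\int2(x-1-\lambda)U(x)\,dx\Big|\le8\lambda\delta.
\end{equation*}

For the asymptotic formula we may now assume that $\varepsilon=p+1/n$ is small. Then $\beta$ has no atom at $n$, and its density is $g_p(y)+n^{-1}yg_p(y)(1+O(\varepsilon))$. For $x>0$,
\begin{equation*}
\int_x^\infty yg_p(y)\,dy=\frac{R_p^2}{4\pi}\Big(\phi_p(x)-\frac12\sin2\phi_p(x)\Big),
\end{equation*}
and $R_r^2=4\lambda(1+O(\varepsilon))$ for $r\le p$. Together with (\ref{arcsine}) this gives
\begin{equation*}
U(x)=-\frac p{2\pi}\sin2\phi_p(x)+\frac1\pi\int_0^p\big(\phi_p(x)-\phi_r(x)\big)\,dr+O(p\varepsilon).
\end{equation*}
Since $p/\sqrt\lambda\le\varepsilon$, we have $\cos\phi_p-\cos\phi_r=O(\varepsilon)$ uniformly in $x$. So $\phi_p-\phi_r$ is $O(\sqrt\varepsilon)$ everywhere, and it is $O(\varepsilon)$ where $|\sin2\phi_p|\ge1/2$. It follows that $\sup|U|=\frac p{2\pi}(1+O(\varepsilon))$. QED.

\section{Proof of Theorem 3\label{section_proof_3}}

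We deform all the summands simultaneously and follow the logarithmic potential $L$, whose imaginary part gives the distribution function. The contribution of the $i$-th summand to the derivative will be of order $\mu_i(D)\,\theta_{S_i}$, and by Lemma \ref{lemma_theta} the weights $\theta_{S_i}$ add up to at most one.

Fix $d$, $A$ and $f$. If $d=1$, we shrink $D$ so that $f\ne0$ on $D$. We may assume that $0<p_i=\mu_i(D)<1$ for all $i$, and we put $\nu_i=p_i^{-1}\mu_i|_D$. For a Hermitian matrix $T$ and $b\in\mathbb H$ let
\begin{equation*}
\ell_T(b)=\tr\log(b-T)-\tr\log b=-\int_0^1\tr\big[(b-uT)^{-1}T\big]\,du.
\end{equation*}

\subsection{The interpolation}

For $0\le s\le1$ let $\Pi_i(s)$ be the integral of $f$ with respect to a free Poisson random measure of intensity $sp_i\nu_i$. All values of this measure lie in the corner given by the support of its total mass, which has trace $sp_i$. Form the direct sum of this corner, of $L^\infty(\nu_i)$ with weight $(1-s)p_i$, and of $\mathbb C$ with weight $1-p_i$. In the matrices over this algebra put
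\begin{equation*}
S_i(s)=\Pi_i(s)\oplus f\oplus0.
\end{equation*}
Take the free product over $i$, and let $S(s)=\sum_iS_i(s)$. Then $S(0)$ and $S(1)$ are copies of $M_n(f)$ and $M(f)$. By construction,
\begin{equation}
L_{S_i(s)}(b)=L_{\Pi_i(s)}(b)+(1-s)p_i\int\ell_f(b)\,d\nu_i.  \label{potential_summand}
\end{equation}
The zero parts of $S_i(s)$ and $\Pi_i(s)$ have weights $1-p_i$ and $1-sp_i$. Hence $\cG_{S_i(s)}$ is a mixture of Cauchy transforms in which $\cG_{\Pi_i(s)}$ has weight $(1-p_i)/(1-sp_i)$, and Lemma \ref{lemma_theta}(b) gives
\begin{equation}
\theta_{\Pi_i(s)}\le\frac{1-sp_i}{1-p_i}\,\theta_{S_i(s)}.  \label{theta_comparison}
\end{equation}

For $\Im z>0$ let $\omega_i=\omega_i(s,z)$ be the subordination functions of $S(s)$ at $b=z-A$, and let $\Phi_i=\cF_{\Pi_i(s)}(\omega_i)$. The proof of the next proposition uses two identities for logarithmic potentials. Scalar identities of this kind can be found in \cite{bercovici_zhong} and \cite{cbg}.

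\begin{proposition}
\label{proposition_interpolation}For $\Im z>0$,
\begin{equation}
L_{S(1)}(z-A)-L_{S(0)}(z-A)=\int_0^1\sum_ip_i\int\big[\ell_f(\Phi_i)-\ell_f(\omega_i)\big]\,d\nu_i\,ds.  \label{interpolation}
\end{equation}
\end{proposition}

\textbf{Proof:} The matrix-valued moments of order $k$ of $\Pi_i(s)$, $S_i(s)$ and $S(s)$ are polynomials in $s$. By the moment-cumulant formula they grow at most exponentially in $k$, uniformly for complex $|s|\le2$. Each of their Cauchy transforms is thus analytic in $(b^{-1},s)$ near $\{0\}\times[0,1]$ and has the form $b^{-1}+O(\|b^{-1}\|^2)$. By the inverse function theorem, $\omega_i$ and $\Phi_i$ are smooth in $s$ when $\Im z$ is large.

For $b\in\mathbb H$ and $\Phi=\cF_{\Pi_i(s)}(b)$ we have
\begin{align}
L_S(b)&=\sum_iL_{S_i}(\omega_i(b))-(n-1)\tr\log\cF_S(b),  \label{potential_sum}\\
L_{\Pi_i(s)}(b)&=\tr\log\Phi+sp_i\int\ell_f(\Phi)\,d\nu_i+\tr(b\Phi^{-1})-1.  \label{potential_Poisson}
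\end{align}
Indeed, the differential of $L_S$ is $\tr(\cG_S\,db)$. That of the right side of (\ref{potential_sum}) is $\tr[\cG_S\,d(\sum\omega_i-(n-1)\cF_S)]$, which is the same by (\ref{subordination}). The right side of (\ref{potential_Poisson}) is stationary in $\Phi$ by (\ref{Poisson_equation}), so its differential is $\tr(\Phi^{-1}db)$, as required. In both identities the difference of the two sides tends to zero along $b=\ii y$, $y\to\infty$.

Now differentiate in $s$, with $b$ fixed and $\Im b$ large. The same cancellations give
\begin{equation*}
\partial_sL_{S(s)}(b)=\sum_i(\partial_sL_{S_i(s)})(\omega_i),\qquad\partial_sL_{\Pi_i(s)}(b)=p_i\int\ell_f(\Phi)\,d\nu_i.
\end{equation*}
With (\ref{potential_summand}), this proves (\ref{interpolation}) for large $\Im z$. The inner integrals in (\ref{interpolation}) are analytic in $z$ and bounded by $2\|f\|_\infty/\Im z$, because $\Im\Phi_i\ge\Im\omega_i\ge\Im z$. By Vitali's theorem they are continuous in $s$ for every $z$. Both sides of (\ref{interpolation}) are thus analytic, and the identity extends to $\Im z>0$. QED.

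\subsection{The estimate for one summand}

\begin{proposition}
\label{proposition_one_summand}Let $\nu$ be a probability measure on $D$, let $0<q<1$, and let $\Pi$ be the integral of $f$ with respect to a free Poisson random measure of intensity $q\nu$. For $\omega\in\mathbb H$ and $\Phi=\cF_\Pi(\omega)$,
\begin{equation*}
\frac1\pi\Big|\Im\int\big[\ell_f(\omega)-\ell_f(\Phi)\big]\,d\nu\Big|\le\frac{\theta_\Pi(\omega)}{1-\sqrt q}.
\end{equation*}
If $d=1$ and $q\le q_0$, the right side can be replaced by $(\frac12+C\sqrt q)\,\theta_\Pi(\omega)$. Here $q_0$ and $C$ are positive absolute constants.
\end{proposition}

The second statement needs a lemma. Let $h(x)=(1+x^2)\arctan x$. This function is odd, and it is increasing and convex on $[0,\infty)$. With $x_\pm=\max(\pm x,0)$, define
\begin{equation*}
\gamma(x)=\frac{h'(x_-)}{1+x^2},\qquad\alpha(x)=\frac\pi2-\arctan x-x_-\gamma(x).
\end{equation*}

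\begin{lemma}
\label{lemma_majorant}(a) We have $0\le\alpha\le\pi/2$ and $0\le\gamma(x)\le5(1+x^2)^{-1/2}$.\newline
(b) If $x\in\mathbb R$ and $0<\Im\zeta<1$, then
\begin{equation*}
\arg\Big(1+\frac\zeta{x-\ii}\Big)\le\alpha(x)\Im\zeta+\gamma(x)(\Re\zeta)_+.
\end{equation*}
(c) Let $x$ be a classical real random variable and $B=\mathbb E\frac x{1+x^2}\big/\mathbb E\frac1{1+x^2}$. Then $\mathbb E[\alpha(x)+\gamma(x)B_+]\le\pi/2$.
\end{lemma}

\textbf{Proof:} (a) The case $x\ge0$ is clear. For $x=-\tan v$ with $0<v<\pi/2$,
\begin{equation*}
\gamma=\cos v\,(\cos v+2v\sin v),\qquad\alpha=\int_v^{\pi/2}2u\sin2u\,du,
\end{equation*}
and the bounds follow.

(b) Write $\zeta=a+\ii t$. The left side is
\begin{equation*}
\chi=\arctan\frac{x+a}{1-t}-\arctan x.
\end{equation*}
It increases with $a$, so it suffices to prove $\chi\le\alpha t+\gamma a$ on the half-strip $a>0$, $0<t<1$. There the function $\chi-\alpha t-\gamma a$ is harmonic and bounded above. By the extended maximum principle it is enough to check the three sides, omitting one point.

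On $t=1$ with $a>x_-$, we have $\chi=\pi/2-\arctan x=\alpha+\gamma x_-\le\alpha+\gamma a$. On $t=1$ with $a<x_-$, we have $\chi<0$.

On $a=0$, we have $\chi\le0$ if $x\le0$. If $x>0$, concavity of the arctangent on $[0,\infty)$ gives $\chi=\arctan\frac1x-\arctan\frac{1-t}x\le t\arctan\frac1x=\alpha t$.

On $t=0$ with $a\ge2x_-$, we have $\partial_a\chi\le(1+x^2)^{-1}\le\gamma$. It thus remains to treat $x=-\tan v<0$ and $0<a\le2x_-$. Then $0<\chi\le2v$ and $a=\tan(\chi-v)+\tan v$, so
\begin{equation*}
\chi/a=\cos v\,(\chi\cot\chi\,\cos v+\chi\sin v)\le\gamma.
\end{equation*}

(c) By convexity of $h$ on $[0,\infty)$,
\begin{equation*}
\alpha(x)+\gamma(x)B_+-\frac\pi2=\frac{h'(x_-)(B_+-x_-)-h(x)}{1+x^2}\le\frac{h(B_+)-h(x_+)}{1+x^2}.
\end{equation*}
The expectation of the right side is non-positive. This is Jensen's inequality for the convex function $x\mapsto h(x_+)$ and the law of $x$ reweighted by $(1+x^2)^{-1}$. QED.

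\textbf{Proof of Proposition \ref{proposition_one_summand}:} Write $\mathbb E$ for integration with respect to $\nu$, and put
\begin{equation*}
\theta=\theta_\Pi(\omega),\qquad\xi=f(\Phi-f)^{-1},\qquad m=q\,\mathbb E\xi.
\end{equation*}
Equation (\ref{Poisson_equation}) reads $\omega=(1+m)\Phi$. Since $\xi\Phi=f+f(\Phi-f)^{-1}f$, its imaginary part is
\begin{equation*}
\Im\omega=\Im\Phi-q\,\mathbb E\big[\xi(\Im\Phi)\xi^*\big].
\end{equation*}
Let $J=(\Im\Phi)^{1/2}$, $\hat\xi=J^{-1}\xi J$ and $\hat m=J^{-1}mJ$. Then $\Theta=q\,\mathbb E[\hat\xi\hat\xi^*]$ satisfies $\Theta\le1$ and $\tr\Theta=\theta$. By the Cauchy--Schwarz inequality, $\hat m\hat m^*\le q\Theta$. With Schatten norms taken with respect to $\tr$, we obtain
\begin{equation}
\|\hat m\|\le\sqrt q,\qquad\|\hat m\|_2^2\le q\theta,\qquad\mathbb E\|\hat\xi\|_2^2=\theta/q.  \label{norms}
\end{equation}

Let $w=\xi m(1+m)^{-1}$. For $0\le u\le1$ define $b_u\in\mathbb H$ by $b_u^{-1}=(1-u)\Phi^{-1}+u\omega^{-1}$. The matrix
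\begin{equation*}
1+uw=(1-f\Phi^{-1})^{-1}(1-fb_u^{-1})
\end{equation*}
is invertible, so $w$ has no eigenvalue in $(-\infty,-1]$. Following the logarithm of its determinant from $u=0$ to $u=1$, we find
\begin{equation*}
\ell_f(\omega)-\ell_f(\Phi)=\tr\log(1+w).
\end{equation*}
Each eigenvalue $w_j$ of $w$ satisfies $|\arg(1+w_j)|\le\pi|w_j|$. Weyl's inequality between eigenvalues and singular values, applied to $J^{-1}wJ$, and (\ref{norms}) now give
\begin{equation*}
\frac1\pi\mathbb E|\Im\tr\log(1+w)|\le\mathbb E\|\hat\xi\|_2\,\|\hat m\|_2\,\|(1+\hat m)^{-1}\|\le\frac\theta{1-\sqrt q}.
\end{equation*}
This is the first statement.

Now let $d=1$, and let $q$ be small. Replacing $(f,\omega)$ by $(-f,-\bar\omega)$ conjugates $w$, so it suffices to bound $\mathbb E\arg(1+w)$ from above.

Suppose first that $\theta\le1/20$. Considering $|w|\le1/2$ and $|w|>1/2$ separately, we see that $\arg(1+w)\le\Im w+9|w|^2$. By (\ref{norms}),
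\begin{equation*}
\mathbb E\arg(1+w)\le\frac{\theta+9\theta^2}{(1-\sqrt q)^2}\le\Big(\frac\pi2+O(\sqrt q)\Big)\theta.
\end{equation*}

Suppose next that $\theta>1/20$. Put
\begin{equation*}
\Psi=-\frac1\Phi,\qquad\kappa=\frac\Psi{\Im\Psi},\qquad x=\frac{-1/f-\Re\Psi}{\Im\Psi},\qquad\zeta=\frac{\kappa m}{1+m}.
\end{equation*}
Then $x$ is real, $\xi=\kappa/(x-\ii)$, $w=\zeta/(x-\ii)$, and $\theta=q|\kappa|^2\,\mathbb E(1+x^2)^{-1}$. In particular $|\kappa|^{-1}\le\sqrt{20q}$. Since $\Im\kappa=1$, this implies $\kappa^2=|\kappa|^2(1+O(\sqrt q))$. With $B$ as in Lemma \ref{lemma_majorant}, we get
\begin{equation*}
\zeta=\zeta_0\big(1+O(\sqrt q)\big),\qquad\zeta_0=q|\kappa|^2\,\mathbb E\frac1{x-\ii}=\theta(B+\ii).
\end{equation*}
Also $\zeta=\kappa+1/(\omega\Im\Psi)$, and therefore
\begin{equation*}
\Im\zeta=1-\frac{1-\theta}{|1+m|^2}=\theta+O(\sqrt q).
\end{equation*}
For small $q$ this lies in $(0,1)$, and Lemma \ref{lemma_majorant} yields
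\begin{equation*}
\mathbb E\arg(1+w)\le\frac\pi2\theta+O(\sqrt q)\big(1+|\zeta_0|\,\mathbb E\gamma(x)\big).
\end{equation*}
Finally, $|\zeta_0|\,\mathbb E\gamma(x)\le5q|\kappa|^2\big(\mathbb E(1+x^2)^{-1/2}\big)^2\le5\theta$. Since $\theta>1/20$, the error term is $O(\sqrt q)\,\theta$. QED.

\subsection{End of the proof}

Insert Proposition \ref{proposition_one_summand}, with $q=sp_i$, into (\ref{interpolation}). By (\ref{theta_comparison}) and Lemma \ref{lemma_theta}(a),
\begin{align*}
\frac1\pi\big|\Im\big(L_{S(1)}-L_{S(0)}\big)(z-A)\big|&\le\int_0^1\sum_i\frac{p_i(1+\sqrt{sp_i})}{1-p_i}\,\theta_{S_i(s)}(\omega_i)\,ds\\
&\le\frac p{1-p}\Big(1+\frac23\sqrt p\Big).
\end{align*}
Let $z=x+\ii y$ with $y\downarrow0$. If $x$ is not an atom of the law of $A+S$, then $\pi^{-1}\Im L_S(z-A)$ tends to the mass that this law gives to $(x,\infty)$. This proves (\ref{matrix_bound}). Its right side is at most $\frac52p$ for $p\le\frac25$, and for larger $p$ the bound $\frac52p$ is trivial.

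For $d=1$ and $p\le q_0$, the same argument gives the bound $\frac p{1-p}(\frac12+C\sqrt p)$. After enlarging $C$, this proves (\ref{scalar_bound}) for all $p$. Finally, for $n=1$ the law of $M_1(1_D)$ has an atom of mass $p$ at $1$, while $\pi_p$ has none, so $\mathbf d_1\ge p/2$. QED.

\begin{example}
\label{example_no_coupling}Different distributions for which there is no coupling of order $p$
\end{example}

Let $p=1/n$, $\mu_i=(1-p)\delta_0+p\delta_i$ and $D=\{1,\ldots,n\}$. Let $M$ have intensity $\sum_i\mu_i|_D$, and suppose that (\ref{coupling}) holds. Put $Z_i=M(1_{\{i\}})$. Since $M_n(1_{\{i\}})$ is a projection, $\|Z_i^{1/2}QZ_i^{1/2}\|=\|QZ_iQ\|\le1$. Hence $Z_i-1\le Z_i^{1/2}(1-Q)Z_i^{1/2}$, and
\begin{equation*}
n\int(x-1)_+\,d\pi_p\le\tau\Big((1-Q)\sum_iZ_i\Big)\le4\,\tau(1-Q),
\end{equation*}
because $\sum Z_i$ has law $\pi_1$. The integral is at least $cp^{3/2}$, by the formula for the density. So $\tau(1-Q)\ge cn^{-1/2}/4$, although $\mathbf d(M_n,M)\le5/(2n)$.

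\section{Proof of Theorem 4\label{section_proof_4}}

Let $P_i$ be the projections, and put $\varepsilon=\lambda^{-1}\sum p_i^2$. Since $d_K\le d_{TV}$, the theorem follows from the next two propositions.

\begin{proposition}
We have $d_{TV}(\beta,\pi_\lambda)\le C\varepsilon$ for an absolute constant $C$.
\end{proposition}

\textbf{Proof:} Both laws give mass at least $(1-\lambda)_+$ to $0$, so $d_{TV}\le\min(1,\lambda)$. We may therefore assume that $\varepsilon\le20^{-4}\min(1,\lambda)$. Put $\rho=\sqrt\lambda/20$ and $v_i=p_i(1-p_i)$. From $p_i^2\le\varepsilon\lambda$ we get $p_i\le\sqrt{p_i}\le\rho$. Thus $v_i\le\rho^2$, while $\sum v_i=\lambda(1-\varepsilon)\ge399\rho^2$.

Apply (\ref{subordination}) with $d=1$ to $S=\sum P_i$, at a point $z$ of the upper half-plane. With $y_i=\omega_i-1+p_i$, a direct computation gives
\begin{equation}
\cF-1=y_i-2p_i-\frac{v_i}{y_i},\qquad\theta_{P_i}(\omega_i)=\frac{v_i}{v_i+|y_i|^2}.  \label{Bernoulli}
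\end{equation}
The first identity implies $|y_i|\le|\cF-1|+3\rho$. The second, with Lemma \ref{lemma_theta}(a), then gives $\rho^2+(|\cF-1|+3\rho)^2\ge399\rho^2$. So $|\cF-1|\ge16\rho$ for all $z$. By (\ref{Bernoulli}) this excludes $|y_i|=\rho$. As $|y_i|\ge\Im z$ and the half-plane is connected, $|y_i|>\rho$ everywhere. Using (\ref{Bernoulli}) once more, we obtain $|\omega_i-1|\ge14\rho$.

The functions $u_i=\omega_i\cG-1=p_i/(\omega_i-1)$ thus satisfy $\sum|u_i|^2\le3\varepsilon$. They also satisfy $u_i(u_i+1-\cG)=p_i\cG$ and, by (\ref{subordination}), $\sum u_i=z\cG-1$. Summing over $i$ and completing the square gives
\begin{equation*}
\big(2z\cG-(z+1-\lambda)\big)^2=4z\sum_iu_i^2-\Delta(z).
\end{equation*}
Let $z=x+\ii y$ with $x>0$ and $y\downarrow0$, and take real parts. The density $g$ of the absolutely continuous part of $\beta$ satisfies $(2\pi xg(x))^2\ge\Delta(x)-12\varepsilon x$ almost everywhere. In other words, $g\ge g_{3\varepsilon}$. So both $\beta$ and $\pi_\lambda$ dominate the measure $(1-\lambda)_+\delta_0+g_{3\varepsilon}(x)\,dx$, whose mass is $1-3\varepsilon$ by (\ref{arcsine}). QED.

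\begin{proposition}
We have $\varepsilon/10\le\lambda^{-1/2}W_1(\beta,\pi_\lambda)\le10\,d_K(\beta,\pi_\lambda)$.
\end{proposition}

\textbf{Proof:} We first locate the spectrum by the method of Voiculescu \cite{voiculescu86}. Let the $P_i$ act on the free product Hilbert space $\mathcal H$, and let $E_i$ be the projection onto the reduced words that begin with the index $i$. The $E_i$ are mutually orthogonal, and $(1-E_i)P_i(1-E_i)=p_i(1-E_i)$. Define operators from $\bigoplus_iP_i\mathcal H$ to $\mathcal H$ by
\begin{equation*}
V\eta=\sum_i\eta_i,\qquad V_0\eta=\sum_iE_i\eta_i,\qquad V_1=V-V_0.
\end{equation*}
Then $VV^*=\sum P_i$. The operator $V_0^*V_0=\mathrm{diag}(P_iE_iP_i)$ lies between $1-\lambda$ and $1$, and $V_1V_1^*=\sum p_i(1-E_i)$ lies between $\lambda-1$ and $\lambda$. Consequently,
\begin{equation*}
\|VV^*-\lambda\|\le1+2\sqrt\lambda,\qquad\|V^*V-1\|\le\lambda+2\sqrt\lambda.
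\end{equation*}
If $\lambda\ge1/9$, the first bound places the support of $\beta$ within $5\sqrt\lambda$ of $\lambda$. If $\lambda<1/9$, the second shows that $V^*V$ is invertible. Then $\beta$ has an atom of mass exactly $1-\lambda$ at $0$, and the rest of its support is within $5\sqrt\lambda$ of $1$. The same statements hold for $\pi_\lambda$.

In both cases the difference $U$ of the two distribution functions vanishes outside an interval $|x-x_0|\le5\sqrt\lambda$. Hence $W_1=\int|U|\le10\sqrt\lambda\,d_K$. The two laws have the same mean, and their variances differ by $\sum p_i^2$. Therefore
\begin{equation*}
\lambda\varepsilon=\Big|\int2(x-x_0)U(x)\,dx\Big|\le10\sqrt\lambda\,W_1.
\end{equation*}
QED.

\end{document}
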